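\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathscr F}}
\renewcommand{\O}{\Omega}
\newcommand{\one}{{\bf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[Passage times and stochastic integrability]{Brownian passage times and weak characterizations of stochastic integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic integration in Banach spaces, weak characterization of stochastic integrability, first passage times, Dudley representation theorem}
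\subjclass[2020]{Primary: 60H05 Secondary: 60B11, 60J65}

\begin{abstract}
Ondrej\'at and Veraar showed that a Hilbert space valued process can fail to be stochastically integrable even though its scalar stochastic integrals vanish and its scalar $L^2$-norms have moments of every order $p<1$. We give a short proof of their theorem. Our process has a deterministic norm, and the laws of its scalar $L^2$-norms can be read off from the passage times of one Brownian motion. The proof works in every infinite dimensional Banach space. Variants of it give a short proof of the vector-valued Dudley theorem and settle the exponents which Ondrej\'at and Veraar left open.
\end{abstract}

\maketitle

\section{Introduction}

Which random variables are stochastic integrals depends on the moments required of the integrand. Dudley \cite{Dud} proved that, if none are required, every Wiener functional is an It\^o integral. Garling \cite{Gar} obtained a version in $L^p$ for $0<p<1$, and \'Emery, Stricker and Yan \cite{ESY} treated more general filtrations.

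In infinite dimensions one also has to ask whether such a representation can be verified one functional at a time. Let $E$ be a Hilbert space, $\phi$ a strongly progressive $E$-valued process and $\xi\in L^q(\O;E)$. Suppose that for each $x\in E$,
\begin{equation}\label{eq:weak}
\lb\phi,x\rb\in L^p(\O;L^2(0,1))\qquad\text{and}\qquad \int_0^1\lb\phi,x\rb\,dW=\lb\xi,x\rb\quad\text{a.s.}
\end{equation}
Must $\phi$ be stochastically integrable? Van Neerven, Veraar and Weis \cite{NVW} showed that it must if $p=q>1$, even in \textsc{umd} Banach spaces. Ondrej\'at and Veraar \cite[Corollary 4.2]{OV} extended this to $p=q=1$. In the other direction, they proved in \cite[Theorem 2.2]{OV} that the answer is negative for $p<1$, even if $\xi=0$. That theorem is our main subject.

The only earlier proof we know is the one in \cite{OV}. It places a scalar integrand with integral zero on each of infinitely many intervals, and multiplies the $n$th one by $e_n/n$, where $(e_n)$ is orthonormal. It then needs the tail of a passage time to a random level, a criterion for the unboundedness of weighted sequences of heavy-tailed random variables, and an $\ell^p$-estimate for the scalar moments.

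We keep the vectors $e_n/n$, as well as Dudley's device of integrating $(1-t)^{-1}$ until a target is reached. The new point is to use the \emph{lengths} of the vectors as the distances between successive targets of a single martingale, and only their \emph{directions} in the integrand. The norm of the integrand is then exactly $(1-t)^{-1}$, and none of the three estimates is needed.

\medskip

\noindent\textbf{Overview:}
Section \ref{sec:counter} contains the proof of the theorem of Ondrej\'at and Veraar and its extension to Banach spaces. The other two sections are complements and are not used in it. In Section \ref{sec:Dudley} we reprove the vector-valued Dudley theorem \cite[Theorem 3.1]{OV}. In Section \ref{sec:open} we answer the above question negatively for $p\geq1$ and $q<1$. The definition of the vector-valued integral is recalled in the Appendix.

\medskip

\noindent\textbf{Convention:}
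Vector spaces are real, $\F=(\F_t)_{t\geq0}$ is a complete filtration on $(\O,\mathscr A,\P)$, and $W$ is an $\F$-Brownian motion. A process $\phi$ with values in a Banach space $E$ is \emph{weakly in} $L^p(\O;L^2(a,b))$ if $\lb\phi,x^*\rb$ lies in that space for each $x^*\in E^*$. We write $Z$ for a standard Gaussian variable and $\eqd$ for equality in law.

\section{A counterexample with deterministic norm}\label{sec:counter}

We begin with Hilbert spaces. There, stochastic integrability of a strongly progressive process is classically equivalent to almost sure square integrability of its paths.

\begin{theorem}[Ondrej\'at--Veraar]\label{thm:main}
For every infinite dimensional Hilbert space $E$ there is a strongly progressive process $\phi:[0,1]\times\O\to E$ such that
\begin{enumerate}
\item $\phi$ is weakly in $L^p(\O;L^2(0,1))$ for every $p\in[0,1)$;
\item for every $x\in E$ one has $\int_0^1\lb\phi,x\rb\,dW=0$ almost surely;
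\item $\|\phi\|_{L^2(0,1;E)}=\infty$ almost surely.
\end{enumerate}
In particular, $\phi$ is not stochastically integrable.
\end{theorem}

For $0\leq t<1$ put
\begin{equation}\label{eq:M}
M(t)=\int_0^t\frac{dW(s)}{1-s},\qquad h(t)=\int_0^t\frac{ds}{(1-s)^2}=\frac t{1-t}.
\end{equation}
Then $B=M\circ h^{-1}$ is a Brownian motion on $[0,\infty)$, being a continuous centered Gaussian process with covariance $s\wedge t$. Let $T_a$ be its first passage time to the level $a\geq0$. We use one textbook fact, which comes from the strong Markov property and the reflection principle (see \cite[Section III.3]{RY}):
\begin{equation}\label{eq:T}
(T_a)_{a\geq0}\ \text{has independent increments, and}\quad T_b-T_a\eqd (b-a)^2/Z^2\quad(0\leq a\leq b).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(e_n)_{n\geq2}$ be orthonormal. Put $v_n=e_n/n$ for $n\geq2$ and $v_1=-\sum_{n\geq2}v_n$. These vectors are nonzero and satisfy
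\begin{equation}\label{eq:v}
\sum_{n\geq1}v_n=0,\qquad \sum_{n\geq1}\|v_n\|=\infty,\qquad V(x):=\sum_{n\geq1}|\lb v_n,x\rb|<\infty\quad(x\in E),
\end{equation}
the last by the Cauchy--Schwarz inequality. Let $\tau_n=h^{-1}(T_{\ell_n})$ be the first time at which $M$ reaches $\ell_n=\|v_1\|+\dots+\|v_n\|$. Since $\ell_n\uparrow\infty$, almost surely $0=\tau_0<\tau_1<\dots<1$ and $\tau_n\to1$. Define
\begin{equation}\label{eq:phi}
\phi(t)=\frac1{1-t}\,\frac{v_n}{\|v_n\|}\qquad\text{for }\tau_{n-1}<t\leq\tau_n,
\end{equation}
and $\phi=0$ elsewhere. The $\tau_n$ are stopping times, so $\phi$ is strongly progressive. Almost surely $\|\phi(t)\|=(1-t)^{-1}$ on $(0,1)$, which proves (3).

Fix $x\in E$ and put $a_n=\sum_{k\leq n}|\lb v_k,x\rb|$. Then
\[
\int_0^{\tau_n}\lb\phi,x\rb^2\,dt
=\sum_{k=1}^n\frac{\lb v_k,x\rb^2}{\|v_k\|^2}\,(T_{\ell_k}-T_{\ell_{k-1}})
\eqd\sum_{k=1}^n(T_{a_k}-T_{a_{k-1}})=T_{a_n}\eqd\frac{a_n^2}{Z^2}.
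\]
Indeed, by \eqref{eq:T} each of the two sums has independent terms, and in each the $k$th term has the law of $\lb v_k,x\rb^2/Z^2$. Letting $n\to\infty$ gives
\begin{equation}\label{eq:law}
\|\lb\phi,x\rb\|_{L^2(0,1)}\eqd V(x)/|Z|.
\end{equation}
Since $\E|Z|^{-p}<\infty$ for $p<1$, this proves (1).

In particular, the It\^o integral of $\lb\phi,x\rb$ exists and is continuous on $[0,1]$. As $M(\tau_k)-M(\tau_{k-1})=\|v_k\|$, we obtain almost surely
\[
\int_0^1\lb\phi,x\rb\,dW=\lim_{n\to\infty}\int_0^{\tau_n}\lb\phi,x\rb\,dW=\lim_{n\to\infty}\sum_{k=1}^n\lb v_k,x\rb=0.
\]
This proves (2).
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The law \eqref{eq:law} also gives the endpoint bound $\P(\|\lb\phi,x\rb\|_{L^2(0,1)}>\lambda)\leq V(x)/\lambda$ for $\lambda>0$.
\item By \eqref{eq:v}, the $v_n$ are the edges of a closed polygon of infinite length whose one-dimensional projections have finite length. Let $F$ be its arc length parametrization and $S(t)=\max_{s\leq t}M(s)$. On $[0,1)$ the integral of $\phi$ is $F(S)-(S-M)F'(S)$. It is thus a vector-valued instance of the martingales of Az\'ema and Yor \cite{AY}.
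\end{enumerate}
\end{remark}

In \cite[Remark 2.8]{OV} the theorem is extended to \textsc{umd} spaces containing an unconditional basic sequence. Since our proof uses only \eqref{eq:v}, both hypotheses can be dropped. We use the Dvoretzky--Rogers theorem \cite{DR}, a familiar source of examples in Pettis integration: every infinite dimensional Banach space contains a series which converges unconditionally but not absolutely.

\begin{corollary}\label{cor:Banach}
Theorem \ref{thm:main}, including its last assertion, holds in every infinite dimensional Banach space $E$, with $x\in E$ replaced by $x^*\in E^*$.
\end{corollary}

\begin{proof}
Take such a series $\sum_{n\geq2}v_n$, put $v_1=-\sum_{n\geq2}v_n$, and delete any zero terms. Unconditionally convergent scalar series converge absolutely, so \eqref{eq:v} holds for $x\in E^*$. The proof of (1)--(3) is unchanged.

Suppose that $\phi$ is stochastically integrable, with integral process $\zeta$. Choose $x_n^*\in E^*$ of norm one with $\lb v_n,x_n^*\rb=\|v_n\|$. Almost surely, for all $n$ and $t\in[\tau_{n-1},\tau_n]$,
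\[
|M(t)-\ell_{n-1}|=|\lb\zeta(t)-\zeta(\tau_{n-1}),x_n^*\rb|\leq2\sup_{s\in[0,1]}\|\zeta(s)\|<\infty.
\]
But $M$ has zeros arbitrarily close to $1$, because $B$ is recurrent, and $\ell_n\to\infty$. This is a contradiction.
\end{proof}

\begin{remark}
The conclusion $\|\phi\|_{\gamma(L^2(0,1),E)}=\infty$ of \cite[Remark 2.8]{OV} also persists. Let $g_n$ be the restriction of $(1-t)^{-1}$ to $(\tau_{n-1},\tau_n]$, normalized in $L^2(0,1)$. The variables
\[
\Big\|\int_0^1g_n\phi\,dt\Big\|=(T_{\ell_n}-T_{\ell_{n-1}})^{1/2}\eqd\|v_n\|/|Z|
\]
are independent. Since $\sum_n\P(|Z|<\|v_n\|/\lambda)=\infty$ for all $\lambda>0$, they are almost surely unbounded by the Borel--Cantelli lemma. So even the operator norm, which the $\gamma$-norm dominates, is infinite.
\end{remark}

\section{Dudley's theorem in Banach spaces}\label{sec:Dudley}

A polygon of finite length leads to the opposite conclusion. This gives a short proof of \cite[Theorem 3.1]{OV}. We use the same telescoping integrand as \cite{OV}, which follows \cite{Dud}, but replace the tail and maximal estimates by a standard fact \cite[Proposition V.1.8]{RY}. If a real continuous local martingale on $[a,b)$ satisfies $\sup_tN(t)<\infty$ almost surely, then almost surely it has finite total quadratic variation and a finite limit at $b$.

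\begin{theorem}[Ondrej\'at--Veraar]\label{thm:Dudley}
Let $E$ be a Banach space and $0\leq a<b\leq\infty$. A strongly measurable $\xi:\O\to E$ equals $\int_a^b\phi\,dW$ for some strongly progressive, stochastically integrable $\phi:[a,b]\times\O\to E$ if and only if it is measurable with respect to $\sigma(\F_t:t<b)$.
\end{theorem}

\begin{proof}
Necessity holds because an integral process is adapted and continuous at $b$.

For sufficiency, note that $\bigcup_{t<b}\F_t$ is an algebra generating $\sigma(\F_t:t<b)$. We can therefore choose $a\leq a_1<a_2<\dots\uparrow b$ and simple $\F_{a_n}$-measurable $\xi_n$ with $\P(\|\xi-\xi_n\|>2^{-n})\leq2^{-n}$. Put $\xi_0=0$ and $d_n=\xi_n-\xi_{n-1}$. By the Borel--Cantelli lemma, almost surely $\xi_n\to\xi$ and $\sum_n\|d_n\|<\infty$.

Let $\sigma_n$ be the first time at which $\int_{a_n}^t(a_{n+1}-s)^{-1}\,dW(s)$ reaches $1$. As in \eqref{eq:M}, this integral is a time-changed Brownian motion, so $\sigma_n<a_{n+1}$ almost surely. Put
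\[
\psi_n(t)=\frac{\one_{(a_n,\sigma_n]}(t)}{a_{n+1}-t},\qquad Y_n=\int_a^\cdot\psi_n\,dW,\qquad \phi=\sum_{n\geq1}d_n\psi_n,\qquad\zeta=\sum_{n\geq1}d_nY_n.
\]
The sums are locally finite on $[a,b)$. Each $Y_n$ vanishes up to time $a_n$, never exceeds $1$, and equals $1$ from time $a_{n+1}$ on. Hence
\[
N(t):=\int_a^t\|\phi\|\,dW=\sum_{n\geq1}\|d_n\|Y_n(t)\leq\sum_{n\geq1}\|d_n\|<\infty,\qquad a\leq t<b.
\]
By the quoted fact, almost surely $\int_a^b\|\phi\|^2\,dt<\infty$ and $N$ converges at $b$. Since
\[
\|\zeta(t)-\xi_{n-1}\|=|N(t)-N(a_n)|,\qquad a_n\leq t\leq a_{n+1},
\]
it follows that $\zeta(t)\to\xi=\zeta(b)$ as $t\uparrow b$. Thus, almost surely, the finite dimensional processes $\one_{[a,a_n]}\phi$ converge to $\phi$ in $L^2(a,b;E)$, and their integrals $\zeta(\cdot\wedge a_n)$ converge uniformly to $\zeta$. Lemma \ref{lem:closed} completes the proof.
\end{proof}

\section{The remaining exponents}\label{sec:open}

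The introduction of \cite{OV} and Remark 4.3(2) there leave open whether \eqref{eq:weak} implies stochastic integrability when $p\geq1$ and $q<1$. We show that it does not, by modifying \eqref{eq:phi} in two ways. Lower barriers give the passage times moments of all orders. Directions chosen at random among many basis vectors make the scalar moments summable; this is a standard device in Pettis integration (compare \cite{DG}).

\begin{theorem}\label{thm:open}
For every infinite dimensional Hilbert space $E$ there are a strongly progressive process $\phi:[0,1]\times\O\to E$ and $\xi\in\bigcap_{q<1}L^q(\O;E)$ such that \eqref{eq:weak} holds for all $p<\infty$ and all $x\in E$, while $\|\phi\|_{L^2(0,1;E)}=\infty$ almost surely.
\end{theorem}

Together with Theorem \ref{thm:main} and \cite[Corollary 4.2]{OV}, this shows that in an infinite dimensional Hilbert space the question in the introduction has a positive answer exactly when $p\geq1$ and $q\geq1$.

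\begin{proof}
Let $M$ and $h$ be as in \eqref{eq:M}. Put $\sigma_0=1/2$, and let $\sigma_n$ be the first time after $\sigma_{n-1}$ at which $M-M(\sigma_{n-1})$ leaves $(-n,1/n)$. Set
\[
D_n=M(\sigma_n)-M(\sigma_{n-1}),\qquad\theta_n=h(\sigma_n)-h(\sigma_{n-1}).
\]
These variables are independent of $W(1/2)$. By the strong Markov property, $\theta_n$ is distributed as the exit time of a Brownian motion from $(-n,1/n)$, and $\P(D_n=-n)=(n^2+1)^{-1}$. The exit time from $(-1,1)$ has all moments, so comparison with $(-n,n)$ and scaling give $\|\theta_n\|_{L^r(\O)}\leq C_rn^2$ for $1\leq r<\infty$. By the Borel--Cantelli lemma, almost surely $D_n=1/n$ for all large $n$. Hence $M(\sigma_n)\to\infty$, and so $\sigma_n\uparrow1$.

Let $(e_{n,k})_{n\geq1,\,k\in\mathbb Z}$ be orthonormal, and put $u_n=e_{n,\lfloor2^nW(1/2)\rfloor}$. The sequence $(u_n)$ is orthonormal at every $\omega$. The density of $W(1/2)$ is at most $1$, so for $r\geq1$,
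\begin{equation}\label{eq:u}
\E|\lb u_n,x\rb|^{2r}\leq2^{-n}\sum_k|\lb e_{n,k},x\rb|^{2r}\leq2^{-n}\|x\|^{2r}.
\end{equation}
Define $\phi(t)=u_n/(1-t)$ for $\sigma_{n-1}<t\leq\sigma_n$ and $\phi=0$ elsewhere, and let $\xi=\sum_nD_nu_n$. Then $\phi$ is strongly progressive and $\|\phi(t)\|=(1-t)^{-1}$ on $(1/2,1)$, so $\|\phi\|_{L^2(0,1;E)}=\infty$ almost surely. For $0<q<1$, separating the terms with $D_n=1/n$ from the others gives
\[
\E\|\xi\|^q\leq\Big(\sum_nn^{-2}\Big)^{q/2}+\sum_n\frac{n^q}{n^2+1}<\infty.
\]
For $1\leq r<\infty$, Minkowski's inequality, independence and \eqref{eq:u} give
\[
\Big\|\int_0^1\lb\phi,x\rb^2\,dt\Big\|_{L^r(\O)}=\Big\|\sum_n\lb u_n,x\rb^2\theta_n\Big\|_{L^r(\O)}\leq C_r\|x\|^2\sum_n2^{-n/r}n^2<\infty.
\]
Finally, $\int_0^{\sigma_n}\lb\phi,x\rb\,dW=\sum_{k\leq n}D_k\lb u_k,x\rb$. Letting $n\to\infty$ yields the identity in \eqref{eq:weak}.
\end{proof}

\appendix

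\section{The vector-valued integral}

We use the definition of \cite{NVW,OV}. Let $E$ be a Banach space and $0\leq a<b\leq\infty$; if $b=\infty$, then $[a,b]$ is the compactified interval. A \emph{step process} is a finite sum of terms $\one_{(s,t]}\eta$, where $(s,t]\subseteq[a,b]$ is bounded and $\eta:\O\to E$ is strongly $\F_s$-measurable. Such a term has integral process $(W(t\wedge\cdot)-W(s\wedge\cdot))\eta$.

\begin{definition}\label{def:int}
A strongly progressive process $\phi$, weakly in $L^0(\O;L^2(a,b))$, is \emph{stochastically integrable} if there are step processes $\chi_n$ and a process $\zeta$ such that, in probability,
\begin{enumerate}
\item $\lb\chi_n,x^*\rb\to\lb\phi,x^*\rb$ in $L^2(a,b)$ for each $x^*\in E^*$;
\item $\int_a^\cdot\chi_n\,dW\to\zeta$ in $C([a,b];E)$.
\end{enumerate}
One then writes $\zeta=\int_a^\cdot\phi\,dW$.
\end{definition}

By the continuity of the scalar integral, $\lb\zeta,x^*\rb$ is then indistinguishable from $\int_a^\cdot\lb\phi,x^*\rb\,dW$. The following routine observation was used in Section \ref{sec:Dudley}.

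\begin{lemma}\label{lem:closed}
Let $\phi$ and $\phi_n$ be strongly progressive with paths in $L^2(a,b;E)$, and let each $\phi_n$ take values in a finite dimensional subspace. Suppose that, almost surely, $\phi_n\to\phi$ in $L^2(a,b;E)$ and $\int_a^\cdot\phi_n\,dW\to\zeta$ uniformly. Then $\phi$ is stochastically integrable with integral process $\zeta$.
\end{lemma}

\begin{proof}
Apply the scalar theory to the finitely many coordinates of $\phi_n$. It gives a step process $\chi_n$ such that, with probability at least $1-1/n$, both $\|\chi_n-\phi_n\|_{L^2(a,b;E)}$ and $\sup_t\|\int_a^t(\chi_n-\phi_n)\,dW\|$ are at most $1/n$. These processes satisfy Definition \ref{def:int}.
\end{proof}

\end{document}
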